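\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}

\title[Partial actions and arbitrary extensions]{Partial actions, globalization and arbitrary extensions of restriction and Ehresmann semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dokuchaev, Khrypchenko and Kudryavtseva described the proper extensions of a restriction semigroup $S$ by partial actions of $S$ on semilattices. Letting $S$ act by correspondences, we extend their structure theorem, equivalence of categories and adjunctions to all morphisms $T\to S$ of Ehresmann semigroups. The structure theorem holds for a given Ehresmann semigroup $S$ if and only if $S$ is a de Barros semigroup. The same condition characterizes the Ehresmann semigroups that have a strictly proper cover, and no free Ehresmann semigroup has one. We also prove that every proper extension of restriction semigroups is obtained by restricting a global action by binary relations. Examples show that relations cannot be replaced here by partial bijections, and that the result fails for strictly proper Ehresmann semigroups.
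\end{abstract}

\maketitle

\section{Introduction}

Ehresmann semigroups \cite{L91} carry unary operations $^+$ and $^*$ modelled on the domain and range of a binary relation. Those satisfying the two ample identities are the restriction semigroups, which include inverse semigroups and monoids. Between these two varieties lies that of de Barros semigroups \cite{St}, the Ehresmann semigroups whose natural partial order is compatible with multiplication.

Cornock and Gould \cite{CG} showed that a proper restriction semigroup is built from a monoid acting partially on a semilattice. Khrypchenko \cite{Kh}, following O'Carroll, gave a similar description of idempotent pure extensions of inverse semigroups. Dokuchaev, Khrypchenko and Kudryavtseva \cite{DKK} unified these results. They proved that every proper extension $T\to S$ of restriction semigroups is a product $P(T)\rtimes S$, where $S$ acts by partial bijections, and that the category of such extensions is equivalent to a reflective, and also to a coreflective, subcategory of a category of partial actions.

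Later Kudryavtseva and Laan \cite{KL} took $T$ to be an Ehresmann semigroup and $S$ its greatest reduced quotient, which is a monoid. They described proper Ehresmann semigroups by labelled graphs, and the narrower class of strictly proper ones by partial multiactions, in which a monoid acts by binary relations. They also showed that free Ehresmann semigroups are proper and that every Ehresmann semigroup has a proper cover. A one-sided theory has recently been developed by Gomes, Gould and Wang \cite{GGW}.

All these structure theorems have a properness hypothesis. Moreover, the partial actions in \cite{CG,DKK} need not come from global ones, since globalization by maps requires the action to be strong; see \cite{GGW,GH,Kud15}. In this paper we remove the properness hypothesis, find the exact class of semigroups $S$ for which the resulting theorem is true, and prove globalization theorems that do not assume strongness.

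We let $S$ act by correspondences, which are relations with multiplicities. Several known ideas enter here. The two actions of a semilattice on a correspondence are of the kind used by Lawson \cite{L21}, and we keep track of them by the operators of Gomes and Gould \cite{GG}. The general scheme is that of B\'enabou's description of functors by lax families of distributors \cite{Ben}. As in that description, a multiplication of correspondences is in general part of the data. This is to be expected, because all morphisms of monoids are included. For strictly proper extensions the multiplication is given by a formula.

The paper is organized as follows. Section~\ref{s:prelim} fixes notation. Section~\ref{s:actions} introduces partial actions by correspondences and identifies those of \cite{DKK} among them. In Section~\ref{s:structure} we prove that every extension of a de Barros semigroup is a partial action product (Theorem~\ref{th:structure}), and that no other Ehresmann semigroup has this property (Theorem~\ref{th:sharp}). Section~\ref{s:classes} matches strictly proper extensions with actions by relations, and proper extensions with actions by partial bijections. It also shows that an Ehresmann semigroup has a strictly proper cover if and only if it is de Barros (Theorem~\ref{th:cover}). Thus the results of \cite{KL} on free objects and on covers both become false when `proper' is strengthened to `strictly proper'; compare the open questions that close \cite{KL}. Section~\ref{s:categories} contains the equivalences and adjunctions (Theorem~\ref{th:categories}). In Section~\ref{s:global} we globalize every extension of a de Barros semigroup (Theorem~\ref{th:global1}) and show that binary relations suffice for strictly proper extensions of restriction semigroups (Theorem~\ref{th:global2}). Both constructions preserve finiteness, and two examples mark the limits of the second. Finally, Section~\ref{s:question} answers \cite[Question 3.13]{DKK} affirmatively.

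\section{Preliminaries}\label{s:prelim}

\subsection{Ehresmann, de Barros and restriction semigroups}
An {\em Ehresmann semigroup} is a semigroup $S$ with two retractions $s\mapsto s^+$ and $s\mapsto s^*$ of the set $S$ onto a subsemilattice $P(S)$, whose elements are called {\em projections}, such that
\begin{equation}\label{eq:axioms}
s^+s=s=ss^*,\qquad (st)^+=(st^+)^+,\qquad (st)^*=(s^*t)^*.
\end{equation}
These algebras form a variety of type $(2,1,1)$. Morphisms, subalgebras and congruences refer to this type. We call $s^+$ and $s^*$ the {\em supports} of $s$. For $e\in P(S)$ the axioms give
\[
(es)^+=es^+,\qquad (se)^*=s^*e,\qquad (st)^+\leq s^+,\qquad (st)^*\leq t^*.
\]
Since $(set)^+=(st^+e)^+\leq (st^+)^+$, and dually, we also have
\begin{equation}\label{eq:monotone}
(set)^+\leq (st)^+,\qquad (set)^*\leq (st)^*.
\end{equation}

A {\em restriction semigroup} is an Ehresmann semigroup in which $se=(se)^+s$ and $es=s(es)^*$ for all $s\in S$ and $e\in P(S)$. A monoid is regarded as a {\em reduced} restriction semigroup, with $s^+=s^*=1$. The least congruence identifying all projections is denoted by $\sigma$. The semigroup $\mathcal B(X)$ of binary relations on a set $X$, composed from left to right, is Ehresmann: the supports of a relation are the identity relations on its domain and range.

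The {\em natural partial order} is given by $s\leq t$ if $s=etf$ for some $e,f\in P(S)$. Then
\begin{equation}\label{eq:order}
s\leq t \iff s=s^+ts^*.
\end{equation}
In particular, two elements with a common upper bound and the same supports are equal. We write $A^{\downarrow}$ for the order ideal generated by $A$.

We say that $S$ is {\em de Barros} if $set\leq st$ for all $s,t\in S$ and $e\in P(S)$. Equivalently, $\leq$ is compatible with multiplication. By \eqref{eq:order}, de Barros semigroups form the variety defined by
\begin{equation}\label{eq:barros}
xz^+y=(xz^+y)^+\,xy\,(xz^+y)^*,
\end{equation}
as observed in \cite[Proposition 3.10]{St}. Restriction semigroups are de Barros, since they satisfy $set=(se)^+st$.

By $S^1$ we always mean $S$ with a new identity adjoined as a projection. This operation preserves each of the three varieties.

\begin{lemma}\label{lem:matching}
If $r\leq st$ in an Ehresmann semigroup, then $r=r_1r_2$ with $r_1\leq s$, $r_2\leq t$ and $r_1^*=r_2^+$. For any such factorization, $r_1^+=r^+$ and $r_2^*=r^*$.
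\end{lemma}

\begin{proof}
We have $r=s't'$ with $s'=r^+s$ and $t'=tr^*$. Take $r_1=s'(t')^+$ and $r_2=(s')^*t'$. Further, $r^+=(r_1r_2^+)^+=(r_1r_1^*)^+=r_1^+$, and dually.
\end{proof}

\subsection{Free Ehresmann semigroups}
We use Kambites' description \cite{Kam} of the free Ehresmann semigroup on a set $Z$; see also \cite[Section 1]{KL}. Its elements are represented by finite directed trees with at least one edge, with edges labelled by $Z$, and with a start vertex from which a directed path, possibly empty, leads to an end vertex. A generator is a single edge. Multiplication glues the end of one tree to the start of the next, and $^+$ moves the end vertex to the start. Two trees represent the same element exactly when their minimal retracts are isomorphic. Equivalently, each has a morphism to the other preserving the labels and the two distinguished vertices.

\begin{lemma}\label{lem:free}
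Let $T$ be a free Ehresmann semigroup on an infinite set and $u,v\in T$. If $(ue)^+=(ve)^+$ for all $e\in P(T)$, then $u=v$.
\end{lemma}

\begin{proof}
Choose trees for $u$ and $v$ and a generator $z$ occurring in neither. A tree for $(uz^+)^+$ is obtained from that of $u$ by attaching a $z$-edge issuing from the end vertex and then moving the end vertex to the start. The same holds for $v$. By hypothesis there are morphisms in both directions between the two new trees. Each sends the unique $z$-edge to the unique $z$-edge, and hence the old end vertex to the old end vertex. Each also sends old edges to old edges. So they restrict to morphisms between the trees of $u$ and $v$.
\end{proof}

\section{Correspondences and partial actions}\label{s:actions}

\subsection{Correspondences}
Let $Y$ be a semilattice, written multiplicatively.

\begin{definition}
A {\em $Y$-correspondence} is a set $A$, possibly empty, with commuting left and right actions of $Y$ and two {\em support maps} $a\mapsto a^+$, $a\mapsto a^*$ from $A$ to $Y$, such that
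\[
a^+a=a=aa^*,\qquad (ya)^+=ya^+,\qquad (ay)^*=a^*y\qquad (a\in A,\ y\in Y).
\]
It is {\em thin} if $a\mapsto(a^+,a^*)$ is injective, and {\em one-to-one} if each support map is injective.
\end{definition}

We identify the set underlying a thin correspondence with the binary relation $\{(a^+,a^*)\colon a\in A\}$ on $Y$. In any correspondence $(ay)^+=(a^+ay)^+\leq a^+$, and dually. The semilattice $Y$ is itself a correspondence, with $y^+=y^*=y$.

Following \cite{GG}, we attach to $a\in A$ the pair $\theta(a)=(\lambda_a,\rho_a)$ of self-maps of $Y^1$ given by
\[
\lambda_a(y)=(ay)^+,\qquad \rho_a(y)=(ya)^*.
\]
Pairs of self-maps are multiplied by the rule $(\lambda,\rho)(\lambda',\rho')=(\lambda\circ\lambda',\rho'\circ\rho)$. Evaluating $\theta(a)$ at $1$ gives the supports of $a$. Directly from the definitions,
\begin{equation}\label{eq:theta}
\theta(ya)=\theta(y)\theta(a),\qquad \theta(ay)=\theta(a)\theta(y).
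\end{equation}

\subsection{Partial actions by correspondences}
Let $S$ be an Ehresmann semigroup, $q\colon Y\to P(S)$ a morphism of semilattices and $(\Phi_s)_{s\in S}$ a family of $Y$-correspondences, regarded as pairwise disjoint. An element $a\in\Phi_s$ is said to have {\em degree} $s$, and we put
\[
d(a)=q(a^+)\,s\,q(a^*)\leq s.
\]

\begin{definition}\label{def:action}
A {\em partial action} $\Phi$ of $S$ on $Y$ consists of such data together with an associative multiplication on $\bigsqcup_s\Phi_s$ satisfying $\Phi_s\Phi_t\subseteq\Phi_{st}$, and elements $1_y\in\Phi_{q(y)}$ for $y\in Y$. We require the following for all $a,b\in\bigsqcup_s\Phi_s$ and $x,y\in Y$:
\begin{enumerate}
\item[(PA1)] $(ya)b=y(ab)$, $(ay)b=a(yb)$ and $(ab)y=a(by)$;
\item[(PA2)] $(ab)^+=(ab^+)^+$ and $(ab)^*=(a^*b)^*$;
\item[(PA3)] $1_y^+=1_y^*=y$ and $1_x1_y=1_{xy}$;
\item[(PA4)] each of the equalities $1_ya=ya$, $a1_y=ay$ and $a1_yb=ayb$ holds whenever its two sides have the same degree;
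\item[(PA5)] $q((ay)^+)=(d(a)q(y))^+$ and $q((ya)^*)=(q(y)d(a))^*$;
\item[(PA6)] the map $a\mapsto\overline a=1_{a^+}a1_{a^*}$ is injective on each $\Phi_s$.
\end{enumerate}
We call $\Phi$ {\em thin}, or {\em one-to-one}, if every $\Phi_s$ is.
\end{definition}

A {\em morphism} from $\Phi$ to a partial action $\Phi'$ on $Y'$ consists of a semilattice morphism $f\colon Y\to Y'$ with $q'f=q$ and maps $f\colon\Phi_s\to\Phi'_s$ which together preserve supports, the two actions, products and the elements $1_y$.

\begin{lemma}\label{lem:theta}
In a partial action, $\theta(ab)=\theta(a)\theta(b)$, $\theta(1_y)=\theta(y)$ and $\theta(\overline a)=\theta(a)$.
\end{lemma}

\begin{proof}
By (PA1) and (PA2), $\lambda_{ab}(x)=(a(bx))^+=(a(bx)^+)^+=\lambda_a(\lambda_b(x))$ for $x\in Y^1$. By (PA2) and (PA3), $\lambda_{1_y}(1)=y$ and $\lambda_{1_y}(x)=(1_y1_x)^+=yx$ for $x\in Y$. The statements for $\rho$ are dual. Now \eqref{eq:theta} gives $\theta(\overline a)=\theta(a^+aa^*)=\theta(a)$.
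\end{proof}

\subsection{Actions by relations and by partial bijections}
For thin correspondences the multiplication is not additional data, and most of the axioms are automatic.

\begin{proposition}\label{prop:thin}
Suppose that all $\Phi_s$ are thin. Then $q$ and $(\Phi_s)$ underlie a partial action if and only if {\em (PA5)} holds and
\begin{equation}\label{eq:thin}
\theta(\Phi_s)\theta(\Phi_t)\subseteq\theta(\Phi_{st}),\qquad \theta(y)\in\theta(\Phi_{q(y)})\qquad(s,t\in S,\ y\in Y).
\end{equation}
This partial action is unique, and is given by
\begin{equation}\label{eq:thinproduct}
ab=\bigl((ab^+)^+,(a^*b)^*\bigr),\qquad 1_y=(y,y).
\end{equation}
\end{proposition}

\begin{proof}
Necessity follows from Lemma~\ref{lem:theta}, and \eqref{eq:thinproduct} from (PA2) and (PA3). Conversely, $\theta$ is injective on each $\Phi_s$. So \eqref{eq:thin} lets us define $ab\in\Phi_{st}$ and $1_y\in\Phi_{q(y)}$ by $\theta(ab)=\theta(a)\theta(b)$ and $\theta(1_y)=\theta(y)$. Evaluation at $1$ gives (PA2) and the first part of (PA3). In the associative law, (PA1), the second part of (PA3) and (PA4), the two sides have the same degree and, by \eqref{eq:theta}, the same image under $\theta$. Hence they are equal. Finally, (PA6) holds because $\theta(\overline a)=\theta(a)$.
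\end{proof}

We have $ab=(ab^+)(a^*b)$ and $(ab^+)^*=(a^*b)^+$. So in a thin partial action $\Phi_s\Phi_t$ is the usual product of relations. When $S$ is a monoid, thin partial actions are essentially the partial multiactions with compatible restrictions and corestrictions of \cite{KL}.

A {\em premorphism} between restriction semigroups is a map $\varphi$ satisfying
\begin{equation}\label{eq:prem}
\varphi(s)\varphi(t)\leq\varphi(st),\qquad \varphi(s)^*\leq\varphi(s^*),\qquad \varphi(s)^+\leq\varphi(s^+).
\end{equation}

\begin{example}\label{ex:dkk}
Let $S$ be a restriction semigroup. The partial actions of \cite{DKK} are triples $(\varphi,q,Y)$, where $s\mapsto\varphi_s$ is a premorphism into the inverse semigroup of order isomorphisms between order ideals of $Y$, composed from right to left. It is required that $q^{-1}(e)\subseteq\dom\varphi_e\subseteq q^{-1}(e^{\downarrow})$ for $e\in P(S)$, and that $\dom\varphi_s$ meet $q^{-1}(s^*)$ for $s\in S$. By \cite[Lemmas 3.3 and 4.5]{DKK}, each $\varphi_e$ is the identity on its domain, and
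\begin{equation}\label{eq:dkk}
q(\varphi_s(x))=(sq(x))^+,\qquad q(x)=(q(\varphi_s(x))s)^*\qquad(x\in\dom\varphi_s).
\end{equation}
The graph $\Phi_s=\{(\varphi_s(x),x)\colon x\in\dom\varphi_s\}$ is a one-to-one correspondence: for $a=(\varphi_s(x),x)$ put
\[
ay=(\varphi_s(xy),xy),\qquad ya=\bigl(y\varphi_s(x),\varphi_s^{-1}(y\varphi_s(x))\bigr).
\]
By \eqref{eq:dkk} we have $d(a)=sq(a^*)=q(a^+)s$, and (PA5) follows from \eqref{eq:dkk} as well.

To check \eqref{eq:thin}, let $b=(\varphi_t(z),z)$. Since $\theta(a)\theta(b)=\theta(ab^+)\theta(a^*b)$, we may assume that $x=\varphi_t(z)$. Then $\varphi_{st}$ and $\varphi_s\varphi_t$ agree on $z^{\downarrow}$, so $\theta(a)\theta(b)=\theta(c)$ for $c=(\varphi_{st}(z),z)$. Also $\theta(y)$ is the image of $(y,y)\in\Phi_{q(y)}$. Thus $\Phi$ is a partial action in our sense.

A morphism between two such actions amounts to a semilattice morphism $f$ with $q'f=q$ such that $\varphi'_s(f(x))$ is defined and equals $f(\varphi_s(x))$ for $x\in\dom\varphi_s$. Indeed, the induced maps of graphs preserve the actions because $\Phi'$ is one-to-one, and then preserve products by \eqref{eq:thinproduct}. This is the notion of morphism used in \cite{DKK}.
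\end{example}

\section{Structure of extensions}\label{s:structure}

An {\em extension} of an Ehresmann semigroup $S$ is any morphism $\psi\colon T\to S$ of Ehresmann semigroups, not necessarily surjective. A {\em morphism} from $\psi$ to $\psi'\colon T'\to S$ is a morphism $\gamma\colon T\to T'$ with $\psi'\gamma=\psi$.

\subsection{The partial action product}
Let $\Phi$ be a partial action of $S$ on $Y$. Taking $y=a^*$ and $y=a^+$, respectively, in the two parts of (PA5) gives $d(a)^+=q(a^+)$ and $d(a)^*=q(a^*)$. Hence, for $a\in\Phi_s$,
\[
d(a)=s\iff q(a^+)=s^+\text{ and }q(a^*)=s^*.
\]
We call such an element {\em exact}. Each $1_y$ is exact. So is each $\overline a$, since it has degree $d(a)$ and the same supports as $a$.

The {\em partial action product} $Y\rtimes_\Phi S$ is the set of exact elements, with the multiplication of $\Phi$ and the unary operations $a\mapsto 1_{a^+}$ and $a\mapsto 1_{a^*}$.

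\begin{proposition}\label{prop:product}
$Y\rtimes_\Phi S$ is an Ehresmann semigroup, $y\mapsto 1_y$ is an isomorphism of $Y$ onto its semilattice of projections, and the degree map $\Psi\colon Y\rtimes_\Phi S\to S$ is an extension.
\end{proposition}

\begin{proof}
Let $a\in\Phi_s$ and $b\in\Phi_t$ be exact. By (PA2) and (PA5),
\[
q((ab)^+)=q((ab^+)^+)=(st^+)^+=(st)^+,
\]
and dually. So $ab$ is exact. By (PA3), the elements $1_y$ form a copy of $Y$ onto which both unary operations retract. As $1_{a^+}a$ has degree $s^+s=s$, (PA4) gives $1_{a^+}a=a^+a=a$. By (PA2), $(a1_{b^+})^+=(ab^+)^+=(ab)^+$. Together with their duals, these equalities prove \eqref{eq:axioms}. The map $\Psi$ is multiplicative, and it preserves the unary operations by exactness.
\end{proof}

In particular, $\overline a=a$ for exact $a$. The de Barros condition makes this retraction multiplicative.

\begin{lemma}\label{lem:bar}
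If $S$ is de Barros, then $\overline{ab}=\overline a\,\overline b$, $\overline{ya}=1_y\overline a$ and $\overline{ay}=\overline a1_y$ for all $a\in\Phi_s$, $b\in\Phi_t$ and $y\in Y$.
\end{lemma}

\begin{proof}
Put $x=(ab)^+\leq a^+$, $z=(ab)^*\leq b^*$ and $m=a^*b^+$. The element $\overline a\,\overline b$ is exact of degree $r=d(a)d(b)$, and its supports are $x$ and $z$ by Lemma~\ref{lem:theta}. Thus $q(x)=r^+$ and $q(z)=r^*$, and
\[
\overline a\,\overline b=1_x\overline a\,\overline b1_z=(1_xa)1_m(b1_z),\qquad \overline{ab}=1_xab1_z=(1_xa)m(b1_z).
\]
Since $S$ is de Barros, $r\leq st$. So $\overline{ab}$ has degree $r^+str^*=r$, and the two elements are equal by (PA4).

Next, $1_ya=(1_yy)a=1_y(ya)$. By what was just proved, $1_y\overline a=1_y\overline{ya}$. The right-hand side equals $\overline{ya}$, whose first factor is $1_{ya^+}$. The last equality is dual.
\end{proof}

\subsection{The underlying partial actions of an extension}
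Let $\psi\colon T\to S$ be an extension, $Y=P(T)$ and $q=\psi|_Y$. Call a family $F=(F_s)_{s\in S}$ of order ideals of $T$ {\em admissible} for $\psi$ if
\[
F_sF_t\subseteq F_{st}\quad\text{and}\quad \psi^{-1}(s)\subseteq F_s\subseteq\psi^{-1}(s^{\downarrow})\qquad(s,t\in S).
\]
Each $F_s\times\{s\}$ is a $Y$-correspondence, with supports and actions computed in the first coordinate. Put $(u,s)(v,t)=(uv,st)$ and $1_y=(y,q(y))$.

\begin{lemma}\label{lem:admissible}
These data form a partial action, also denoted by $F$. In it $d(u,s)=\psi(u)$ and $\overline{(u,s)}=(u,\psi(u))$.
\end{lemma}

\begin{proof}
Conditions (PA1)--(PA3) are inherited from $T$. In (PA4) the two sides always have the same first coordinate. Since $\psi(u)\leq s$, we have $d(u,s)=\psi(u)^+s\psi(u)^*=\psi(u)$. This gives (PA5) and the formula for $\overline{(u,s)}$, which implies (PA6).
\end{proof}

Suppose that $S$ is de Barros. Then
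\[
\widehat\psi_s=\psi^{-1}(s^{\downarrow})
\]
is an admissible family, and it is the greatest one. The intersection $\widetilde\psi$ of all admissible families is the least one. We call $\widehat\psi$ and $\widetilde\psi$ the {\em upper} and {\em lower underlying partial actions} of $\psi$. If $T$ is de Barros too, then $\widetilde\psi_s=(\psi^{-1}(s))^{\downarrow}$, because this family is then admissible.

\subsection{Decomposition of an extension}

\begin{theorem}\label{th:structure}
Let $S$ be a de Barros semigroup, for instance a restriction semigroup.
\begin{enumerate}[(1)]
\item For every extension $\psi\colon T\to S$ there is an isomorphism of extensions
\[
T\ \simeq\ P(T)\rtimes_{\widehat\psi}S\ =\ P(T)\rtimes_{\widetilde\psi}S.
\]
The same product is obtained from every family admissible for $\psi$.
\item Every partial action $\Phi$ of $S$ is isomorphic to a family admissible for the extension $\Psi\colon Y\rtimes_\Phi S\to S$.
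\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem:admissible}, the exact elements of any admissible family are the pairs $(u,\psi(u))$ with $u\in T$. The operations on them are componentwise.

(2) Put $F_s=\{\overline a\colon a\in\Phi_s\}$. By Lemma~\ref{lem:bar}, each $F_s$ is an order ideal and $F_sF_t\subseteq F_{st}$. It contains $\Psi^{-1}(s)$, since $\overline a=a$ for exact $a$. It lies in $\Psi^{-1}(s^{\downarrow})$, since $\Psi(\overline a)=d(a)\leq s$. So $F$ is admissible. The maps $y\mapsto1_y$ and $\Phi_s\to F_s\times\{s\}$, $a\mapsto(\overline a,s)$, are bijective by (PA3) and (PA6). They form a morphism by Lemmas~\ref{lem:theta} and~\ref{lem:bar}.
\end{proof}

The only hypothesis left is the one on $S$, and it cannot be weakened.

\begin{theorem}\label{th:sharp}
Let $S$ be an Ehresmann semigroup. If every surjective extension of $S$ is isomorphic to a partial action product, then $S$ is de Barros.
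\end{theorem}

\begin{proof}
Choose a surjection onto $S$ from a free Ehresmann semigroup $T$ on an infinite set, and identify it with some $\Psi\colon Y\rtimes_\Phi S\to S$. Let $s,t\in S$ and $e\in P(S)$. By surjectivity there are exact elements $a\in\Phi_s$ and $b\in\Phi_t$, and $y\in Y$ with $q(y)=e$. Put $c=ayb\in\Phi_{st}$.

The elements $u=\overline c$ and $v=a1_yb$ belong to $T$, and $\theta(u)=\theta(v)$ by \eqref{eq:theta} and Lemma~\ref{lem:theta}. Hence $(u1_x)^+=\lambda_u(x)=\lambda_v(x)=(v1_x)^+$ for all $x\in Y$. Lemma~\ref{lem:free} gives $u=v$. Comparing degrees, we obtain $set=d(c)\leq st$.
\end{proof}

\section{Classes of extensions}\label{s:classes}

\subsection{Strictly proper and proper extensions}
We call an extension $\psi\colon T\to S$ {\em strictly proper} if $u\mapsto(u^+,\psi(u),u^*)$ is injective. We call it {\em proper} if it is surjective and both $u\mapsto(u^+,\psi(u))$ and $u\mapsto(\psi(u),u^*)$ are injective. For restriction semigroups the latter is the notion of \cite{DKK}, by \cite[Proposition 4.1]{DKK}. The former term is taken from \cite{KL}. Despite the names, every proper extension is strictly proper.

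\begin{proposition}\label{prop:classes}
Let $S$ be de Barros and let $F$ be admissible for $\psi\colon T\to S$.
\begin{enumerate}[(1)]
\item $\psi$ is strictly proper if and only if $F$ is thin.
\item Suppose that $S$ is a restriction semigroup and $\psi$ is surjective. Then $\psi$ is proper if and only if $F$ is one-to-one, and in this case $T$ is a restriction semigroup.
\end{enumerate}
\end{proposition}

\begin{proof}
The `if' statements follow from $\psi^{-1}(s)\subseteq F_s$. For $u\in F_s$ we have $\psi(u)=q(u^+)sq(u^*)$, so the supports of $u$ determine $\psi(u)$. This proves (1). If $S$ is a restriction semigroup, then $\psi(u)=q(u^+)s=sq(u^*)$, so either support determines $\psi(u)$. This proves the equivalence in (2). Finally, $ue$ and $(ue)^+u$ have the same image under $^+$ and under $\psi$, so they are equal if $\psi$ is proper. The other ample identity is dual.
\end{proof}

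Thus the strictly proper extensions of $S$ are, up to isomorphism, exactly the semigroups
\[
\{(x,s,y)\colon (x,y)\in\Phi_s,\ q(x)=s^+,\ q(y)=s^*\}
\]
built from families of relations as in Proposition~\ref{prop:thin}, with products given by \eqref{eq:thinproduct}.

\begin{remark}\label{rem:dkk}
Let $\psi$ be a proper extension of a restriction semigroup $S$. The upper and lower premorphisms of \cite{DKK} assign to $s$ the map $e\mapsto(ue)^+$, where $e\leq u^*$ and $\psi(u)\leq s$ or $\psi(u)=s$, respectively. The graphs of these maps are our $\widehat\psi_s$ and $\widetilde\psi_s$. So Theorem~\ref{th:structure}(1) contains \cite[Theorem 4.13]{DKK}.
\end{remark}

\subsection{Strictly proper covers}
An Ehresmann semigroup $T$ is {\em strictly proper} \cite{KL} if $T\to T/\sigma$ is a strictly proper extension. Equivalently, $T$ is a strictly proper extension of some reduced monoid. A {\em cover} of $T$ is an Ehresmann semigroup with a surjective morphism to $T$ that is injective on projections.

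\begin{lemma}\label{lem:barros}
If $\psi\colon T\to S$ is strictly proper and $S$ is de Barros, then $T$ is de Barros.
\end{lemma}

\begin{proof}
Let $a,b\in T$ and $e\in P(T)$. Put $u=aeb$ and $v=u^+abu^*$. By \eqref{eq:monotone},
\[
(abu^*)^+\geq(aebu^*)^+=u^+.
\]
So $v^+=u^+(abu^*)^+=u^+$, and dually $v^*=u^*$. Since $S$ satisfies \eqref{eq:barros}, we have $\psi(u)=\psi(v)$. Hence $u=v\leq ab$.
\end{proof}

\begin{theorem}\label{th:cover}
For an Ehresmann semigroup $T$ the following are equivalent:
\begin{enumerate}[(1)]
\item $T$ is de Barros;
\item $T$ has a strictly proper cover;
\item $T$ is a quotient of a strictly proper Ehresmann semigroup.
\end{enumerate}
If $T$ is finite, the cover in {\em (2)} can be chosen finite.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) We adapt a construction familiar for restriction semigroups; compare \cite{Jones,Kud15}. Let $M$ be the monoid $T^1$, regarded as reduced, and put
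\[
C=\{(u,m)\in T\times M\colon u\leq m\text{ in }T^1\}.
\]
Since $\leq$ is compatible with multiplication and projections lie below $1$, the set $C$ is a subalgebra of $T\times M$. Its projections are the pairs $(e,1)$ with $e\in P(T)$, and it contains $(u,u)$ for all $u\in T$. So it is a cover of $T$. The extension $C\to M$ is strictly proper because $u=u^+mu^*$ for $(u,m)\in C$.

(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1) Strictly proper Ehresmann semigroups are de Barros by Lemma~\ref{lem:barros}, and the identity \eqref{eq:barros} passes to quotients.
\end{proof}

\begin{corollary}\label{cor:free}
There is a finite one-generated Ehresmann semigroup with no strictly proper cover. No free Ehresmann semigroup on a non-empty set is strictly proper or has a strictly proper cover.
\end{corollary}

\begin{proof}
In $\mathcal B(\{1,\dots,5\})$ let
\[
x=\{(1,2),(2,3),(1,4),(4,4),(5,5),(5,3)\}.
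\]
Then $x^2=\{(1,3),(1,4),(4,4),(5,5),(5,3)\}$, and $e=(x^2)^+$ is the identity on $\{1,4,5\}$. The relation $xex=x^2\setminus\{(1,3)\}$ has the same domain and range as $x^2$. So $xex\not\leq x^2$, and the subalgebra generated by $x$ is not de Barros. It is a quotient of every free Ehresmann semigroup on a non-empty set.
\end{proof}

\section{Categories of extensions and of partial actions}\label{s:categories}

Fix a de Barros semigroup $S$. Let $\mathcal E(S)$ be the category of its extensions and $\mathcal A(S)$ the category of its partial actions. A morphism of partial actions preserves $d$, and so preserves exactness. Hence the partial action product is a functor $U\colon\mathcal A(S)\to\mathcal E(S)$. If $F$ is admissible for $\psi$, we identify $U(F)$ with $\psi$ by Theorem~\ref{th:structure}(1).

\begin{lemma}\label{lem:hom}
Let $F$ and $F'$ be admissible for $\psi$ and $\psi'$. Then $U$ maps the morphisms $F\to F'$ bijectively onto the morphisms $\gamma\colon\psi\to\psi'$ with $\gamma(F_s)\subseteq F'_s$ for all $s\in S$.
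\end{lemma}

\begin{proof}
Let $f\colon F\to F'$ and $\gamma=U(f)$, so that $f(u,\psi(u))=(\gamma(u),\psi(u))$. From $f(1_y)=1_{f(y)}$ we get $f(y)=\gamma(y)$. Since $f$ commutes with $a\mapsto\overline a$, Lemma~\ref{lem:admissible} gives $f(u,s)=(\gamma(u),s)$. So $\gamma$ determines $f$, and $\gamma(F_s)\subseteq F'_s$. Conversely, for any such $\gamma$ these formulas define a morphism $F\to F'$.
\end{proof}

We define two full subcategories of $\mathcal A(S)$. A partial action $\Phi$ belongs to $\widehat{\mathcal A}(S)$ if, for every $s$, every exact element of degree at most $s$ equals $\overline b$ for some $b\in\Phi_s$. It belongs to $\widetilde{\mathcal A}(S)$ if its exact elements generate $\bigsqcup_s\Phi_s$ under multiplication and the two actions of $Y$. For a family $F$ admissible for $\psi$, these conditions say precisely that $F=\widehat\psi$ and that $F=\widetilde\psi$, respectively.

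\begin{theorem}\label{th:categories}
Let $S$ be a de Barros semigroup.
\begin{enumerate}[(1)]
\item The assignments $\psi\mapsto\widehat\psi$ and $\psi\mapsto\widetilde\psi$ extend to fully faithful functors $\mathcal E(S)\to\mathcal A(S)$. The first is right adjoint and the second is left adjoint to $U$.
\item $\widehat{\mathcal A}(S)$ is a reflective and $\widetilde{\mathcal A}(S)$ a coreflective subcategory of $\mathcal A(S)$, and each is equivalent to $\mathcal E(S)$.
\item The same statements hold for the full subcategories of strictly proper extensions and of thin partial actions.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\gamma\colon\psi\to\psi'$ be a morphism and let $F$, $F'$ be admissible for $\psi$, $\psi'$. Then $\gamma(F_s)\subseteq\widehat{\psi'}_s$, because $\psi'\gamma=\psi$. The family $(\gamma^{-1}(F'_s))_s$ is admissible for $\psi$, so $\gamma(\widetilde\psi_s)\subseteq F'_s$. By Lemma~\ref{lem:hom}, $U$ therefore induces bijections
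\[
\operatorname{Hom}(F,\widehat{\psi'})\to\operatorname{Hom}(U(F),\psi'),\qquad
\operatorname{Hom}(\widetilde\psi,F')\to\operatorname{Hom}(\psi,U(F')).
\]
Taking $F=\widehat\psi$ and $F'=\widetilde{\psi'}$ defines the two functors on morphisms and shows that they are fully faithful. The bijections are natural, being induced by $U$. By Theorem~\ref{th:structure}(2), they hold for arbitrary partial actions in place of $F$ and $F'$.

(2) By Theorem~\ref{th:structure}(2), these subcategories are the essential images of the two functors in~(1).

(3) By Proposition~\ref{prop:classes}(1), all three functors restrict to these subcategories.
\end{proof}

When $S$ is a restriction semigroup, the actions of Example~\ref{ex:dkk} form a full subcategory of $\mathcal A(S)$. By Remark~\ref{rem:dkk}, restriction to these actions and to proper extensions gives the equivalences and adjunctions of \cite[Theorem 6.9 and Corollary 6.10]{DKK}.

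\begin{remark}
For an arbitrary Ehresmann semigroup $S$, the category $\mathcal E(S)$ is the slice of $\mathcal E(S/\sigma)$ over the quotient map $\pi\colon S\to S/\sigma$. So it is equivalent to the slice of $\widehat{\mathcal A}(S/\sigma)$ over $\widehat\pi$. This description uses actions of $S/\sigma$. By Theorem~\ref{th:sharp}, partial action products by $S$ itself suffice only in the de Barros case.
\end{remark}

\section{Perfect extensions and globalization}\label{s:global}

Let $S$ be de Barros. We call a partial action {\em global} if $\Phi_s\Phi_t=\Phi_{st}$ for all $s,t\in S$. For a thin action this says that $s\mapsto\Phi_s$ is a semigroup homomorphism $S\to\mathcal B(Y)$. Projections are not required to act by partial identities. An extension $\psi$ is {\em perfect} if $\widehat\psi$ is global. For proper extensions of restriction semigroups this agrees with \cite[Theorem 5.3]{DKK}. By Lemma~\ref{lem:matching}, $\psi$ is perfect provided that
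\begin{enumerate}
\item[(L)] if $\psi(c)=r_1r_2$ with $r_1^*=r_2^+$, then $c=c_1c_2$ with $\psi(c_1)=r_1$ and $\psi(c_2)=r_2$.
\end{enumerate}

\begin{definition}
A {\em globalization} of $\psi\colon T\to S$ is a perfect extension $\psi'\colon T'\to S$ such that $T$ is a subalgebra of $T'$, $\psi'|_T=\psi$, and
\[
T=\{c\in T'\colon c^+,c^*\in P(T)\}.
\]
\end{definition}

In this situation $\widehat\psi_s$ consists of the elements of $\widehat{\psi'}_s$ with both supports in $P(T)$. That is, $\widehat\psi$ is the restriction of a global action to a subsemilattice.

The two constructions below are modelled on the derived category \cite{Til} and the kernel category \cite{RT} of a monoid morphism. Both take place inside an algebra of the following kind. For an extension $\pi\colon R\to S$ and a set $I$, put
\[
M_I(R)=(I\times R\times I)\sqcup S,
\]
and extend $\pi$ by $\pi(i,x,j)=\pi(x)$ and $\pi(s)=s$. Keep the operations of $S$, and set
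\[
(i,x,j)(j,x',k)=(i,xx',k),\qquad (i,x,j)^+=(i,x^+,i),\qquad (i,x,j)^*=(j,x^*,j).
\]
Every other product $cc'$ is $\pi(c)\pi(c')\in S$.

The algebra $M_I(R)$ embeds in $B\times S$, where $B=(I\times R\times I)\cup\{0\}$ is a Rees quotient of the direct product of $R$ and the inverse semigroup of $I\times I$ matrix units. So $M_I(R)$ is an Ehresmann semigroup and $\pi\colon M_I(R)\to S$ is an extension. If $R$ and $S$ are restriction semigroups, so is $M_I(R)$.

\subsection{Globalization by correspondences}

\begin{theorem}\label{th:global1}
Every extension $\psi\colon T\to S$ of a de Barros semigroup has a globalization, which is finite if $S$ and $T$ are finite.
\end{theorem}

\begin{proof}
Take $I=S^1$ and $R=T\times S$, with $\pi$ the second projection. Let $D$ consist of all $(i,u,r,j)\in I\times R\times I$ for which there is $p\in S^1$ with
\[
\psi(u)\leq p\quad\text{and}\quad ir\leq pj.
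\]
If $p$ and $p'$ serve for $(i,u,r,j)$ and $(j,u',r',k)$, then $pp'$ serves for their product, since $\psi(uu')\leq pp'$ and $irr'\leq pjr'\leq pp'k$. For every projection $(i,y,e,i)$ we may take $p=1$. So $T'=D\cup S$ is a subalgebra of $M_I(R)$. Put $\psi'=\pi|_{T'}$, and embed $T$ by $u\mapsto(1,u,\psi(u),1)$.

An element of $T'$ with both supports in $P(T)$ has the form $(1,u,r,1)$, where $r$ and $\psi(u)$ have the same supports. They also have a common upper bound $p$. So $r=\psi(u)$, and the element lies in $T$.

Condition (L) is trivial for $c\in S$. If $c=(i,u,r_1r_2,j)\in D$, with $p$ as above, then
\[
c=(i,u^+,r_1,ir_1)\,(ir_1,u,r_2,j).
\]
Both factors lie in $D$: take $1$ for the first and $p$ for the second.
\end{proof}

\subsection{Globalization by relations}
The preceding construction need not preserve strict properness. For restriction semigroups a two-sided construction does.

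For elements of a restriction semigroup, write $(u,v)\colon a\to b$ if
\[
av=ub,\qquad v^+\leq a^*,\qquad u^*\leq b^+.
\]
We call this a {\em square} with {\em diagonal} $w=av=ub$. Below we identify squares with equal diagonals, as in the Sch\"utzenberger category of \cite{CS}.

\begin{lemma}\label{lem:squares}
Let $(u,v)\colon a\to b$ have diagonal $w$.
\begin{enumerate}[(1)]
\item If $(u',v')\colon b\to c$ has diagonal $w'$, then $(uu',vv')\colon a\to c$ is a square with diagonal $wv'=uw'$.
\item $(u^+,v^+)\colon a\to a$ and $(u^*,v^*)\colon b\to b$ are squares.
\item $u^+=w^+$, $v^+=(w^+a)^*$, $v^*=w^*$ and $u^*=(bw^*)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $avv'=ubv'=uu'c$, $(vv')^+\leq v^+$ and $(uu')^*\leq(u')^*$. Next, $w^+=(ub^+)^+=u^+$, and so $u^+=(av)^+\leq a^+$. The ample identity gives $av^+=(av)^+a=u^+a$. Hence $(u^+,v^+)\colon a\to a$ and $v^+=(av^+)^*=(w^+a)^*$. The remaining assertions are dual.
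\end{proof}

\begin{theorem}\label{th:global2}
Let $\psi\colon T\to S$ be a morphism of restriction semigroups. Then $\psi$ has a globalization $\psi'\colon T'\to S$ such that:
\begin{enumerate}[(1)]
\item $T'$ is a restriction semigroup;
\item $\psi'$ is strictly proper if $\psi$ is;
\item $T'$ is finite if $S$ and $T$ are.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $\psi$ to $T^1\to S^1$ by $\psi(1)=1$. Let $I$ be the set of triples
\[
i=(s_i,a_i,t_i)\in S^1\times T^1\times S^1\quad\text{with}\quad\psi(a_i)=s_it_i.
\]
Take $R=T\times S\times T$, with $\pi$ the middle projection. Let $D$ consist of all $c=(i,u,r,v,j)\in I\times R\times I$ such that
\begin{equation}\label{eq:D}
(u,v)\colon a_i\to a_j,\qquad(\psi(u),r)\colon s_i\to s_j,\qquad(r,\psi(v))\colon t_i\to t_j.
\end{equation}
By parts (1) and (2) of Lemma~\ref{lem:squares}, $D\cup S$ is a subalgebra of the restriction semigroup $M_I(R)$. Put $w(c)=a_iv=ua_j\in T$. Then
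\begin{equation}\label{eq:w}
w(c)^+=u^+,\qquad w(c)^*=v^*,\qquad\psi(w(c))=\psi(u)s_jt_j=s_irt_j.
\end{equation}

Declare two elements of $D$ equivalent if they have the same $i$, $r$, $j$ and the same value of $w$. Each element of $S$ is equivalent only to itself. This relation is compatible with multiplication on either side, by the two expressions for the diagonal in Lemma~\ref{lem:squares}(1). By Lemma~\ref{lem:squares}(3), equivalent elements have equal supports. So the relation is a congruence, and it separates projections.

Let $T'$ be the quotient and $\psi'\colon T'\to S$ the morphism induced by $\pi$. Assertions (1) and (3) are clear.

Put $o=(1,1,1)\in I$. For $i=j=o$, conditions \eqref{eq:D} say that $u=v$ and $r=\psi(u)$, and then $w(c)=u$. So $u\mapsto(o,u,\psi(u),u,o)$ embeds $T$ in $T'$ over $S$. Its image consists of all classes with indices $i=j=o$. In particular, it contains every element with both supports in $P(T)$.

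To prove (2), take two elements of $D\cup S$ whose classes have the same supports and the same image in $S$. Since the congruence separates projections, the elements themselves have the same supports. Thus either both lie in $S$ and are equal, or both lie in $D$ and share $i$, $j$, $r$, $u^+$ and $v^*$. In the second case, by \eqref{eq:w}, their values of $w$ have the same supports and the same image under $\psi$. If $\psi$ is strictly proper, these values coincide and the elements are equivalent.

It remains to verify (L). It suffices to do so for $c=(i,u,r,v,j)\in D$. Let $r=r_1r_2$ with $r_1^*=r_2^+$, and put $w=w(c)$. By \eqref{eq:w},
\[
k=(s_ir_1,\,w,\,r_2t_j)\in I.
\]
We have $r_1^+=r^+\leq s_i^*$ and $r_2^*=r^*\leq t_j^+$. Together with Lemma~\ref{lem:squares}(3), applied to the last two squares in \eqref{eq:D}, this gives
\begin{gather*}
(s_ir_1)^*=r_1^*=r_2^+=(r_2t_j)^+,\\
\psi(u)^+=(s_ir)^+=(s_ir_1)^+,\qquad\psi(v)^*=(rt_j)^*=(r_2t_j)^*.
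\end{gather*}
These equalities, with \eqref{eq:D} and \eqref{eq:w}, show that the following are squares:
\begin{align*}
(u^+,v)&\colon a_i\to w, & (\psi(u)^+,r_1)&\colon s_i\to s_ir_1, & (r_1,\psi(v))&\colon t_i\to r_2t_j,\\
(u,v^*)&\colon w\to a_j, & (\psi(u),r_2)&\colon s_ir_1\to s_j, & (r_2,\psi(v)^*)&\colon r_2t_j\to t_j.
\end{align*}
Hence $c_1=(i,u^+,r_1,v,k)$ and $c_2=(k,u,r_2,v^*,j)$ belong to $D$, and $c=c_1c_2$.
\end{proof}

Combining this with Theorem~\ref{th:structure} and Proposition~\ref{prop:classes}, we obtain a form of \cite[Theorem 4.13]{DKK} in which the action is global.

\begin{corollary}\label{cor:global}
Let $\psi\colon T\to S$ be a proper, or merely strictly proper, extension of restriction semigroups. Then there is a thin global action $\Phi$ of $S$ on a semilattice $X$, with $Y=P(T)$ a subsemilattice of $X$, such that $\widehat\psi_s=\Phi_s\cap(Y\times Y)$ for all $s\in S$ and
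\[
T\ \simeq\ \{(x,s,y)\in X\rtimes_\Phi S\colon x,y\in Y\}.
\]
If $S$ and $T$ are finite, $X$ can be chosen finite.
\end{corollary}

\subsection{Two obstructions}
The next two examples show that Theorem~\ref{th:global2}(2) fails with `proper' in place of `strictly proper', and also fails for Ehresmann semigroups. In both cases there is not even an embedding.

We work in $\mathcal B(\{1,2\})$, and write $e_1=\{(1,1)\}$ and $e_2=\{(2,2)\}$. In a perfect extension of a reduced monoid, every factorization of the image of an element $c$ lifts to a factorization $c=c_1c_2$. By Lemma~\ref{lem:matching} we may assume that $c_1^*=c_2^+$, $c_1^+=c^+$ and $c_2^*=c^*$.

\begin{example}
Let $G$ be a cyclic group of order $3$ with generator $g$, and let $n=\{(1,2)\}$. Put $a=(n,g)$ and $b=(n,g^2)$. The subalgebra
\[
T=\{(e_1,1),(e_2,1),a,b\}\cup(\{\varnothing\}\times G)
\]
of $\mathcal B(\{1,2\})\times G$ is a restriction semigroup and a proper extension of $G$.

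Suppose that it embeds over $G$ in a perfect proper extension. Then $b=b_1b_2$, where both factors have image $g$, $b_1^+=b^+=a^+$ and $b_2^*=b^*=a^*$. Properness gives $b_1=b_2=a$. But $a^2=(\varnothing,g^2)\neq b$.
\end{example}

\begin{example}
Let $M=\langle s,t\mid ts=1\rangle$ be the bicyclic monoid, regarded as reduced, and let $\alpha=\{(1,1),(1,2),(2,2)\}$. Since $\alpha^2=\alpha$, $\alpha e_1\alpha=e_1\alpha$ and $\alpha e_2\alpha=\alpha e_2$, the set $\alpha^{\downarrow}$ is closed under multiplication. As $st$ is an idempotent different from $1$, the set
\[
T=\bigl(P(\mathcal B(\{1,2\}))\times\{1\}\bigr)\cup\bigl(\alpha^{\downarrow}\times\{st\}\bigr)\cup\bigl(\{\varnothing\}\times M\bigr)
\]
is a subalgebra of $\mathcal B(\{1,2\})\times M$ and, by \eqref{eq:order}, a strictly proper extension of $M$. Put $a=(\alpha,st)$, $y=a^+=a^*$ and $e=(e_1,1)<y$. Then
\begin{equation}\label{eq:asym}
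(ea)^*=y,\qquad(ae)^+=e.
\end{equation}

Suppose that $T$ embeds over $M$ in a perfect strictly proper extension $T'$. Write $a=bc$, where $b$ and $c$ have images $s$ and $t$, $b^+=c^*=y$, and $b^*=c^+=m$, say. The element $cb$ has image $1$ and both supports equal to $m$. So $cb=m$.

By Lemma~\ref{lem:barros}, $T'$ is de Barros. So $h=ceb\leq m$ is a projection, and taking its supports gives $h=(ce)^+=(eb)^*$. By \eqref{eq:asym}, $(hc)^*=(ebc)^*=y$. Therefore
\[
h=(hm)^*=(hcb)^*=(yb)^*=m.
\]
It follows that $(ae)^+=(b(ce)^+)^+=(bm)^+=y$, contrary to \eqref{eq:asym}.
\end{example}

\section{Locally strong premorphisms}\label{s:question}

For a premorphism $\varphi\colon S\to T$ between restriction semigroups, consider the equality
\begin{equation}\label{eq:strong}
\varphi(s)\varphi(t)=\varphi(st)\varphi(t)^*.
\end{equation}
In the terminology of \cite{DKK}, $\varphi$ is locally strong if \eqref{eq:strong} holds whenever $s^*\leq t^+$ and the dual condition holds too. Question 3.13 of \cite{DKK} asks whether each of these two conditions follows from its special case $s^*=t^+$. It does.

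\begin{proposition}
If \eqref{eq:strong} holds whenever $s^*=t^+$, then it holds whenever $s^*\leq t^+$. The dual statement is also true.
\end{proposition}

\begin{proof}
Let $s^*\leq t^+$ and put $t_1=s^*t=t(st)^*$. Then $t_1^+=s^*$ and $st_1=st$. Put $h=\varphi(st)^*\varphi(t)^*$. By \eqref{eq:prem},
\[
\varphi(t)h\leq\varphi(t)\varphi((st)^*)\leq\varphi(t_1).
\]
Since $(\varphi(t)h)^*=h$, it follows that $h\leq\varphi(t_1)^*$ and $\varphi(t)h=\varphi(t_1)h$. Applying the hypothesis to $s$ and $t_1$, we get
\[
\varphi(st)\varphi(t)^*=\varphi(st_1)\varphi(t_1)^*h=\varphi(s)\varphi(t_1)h=\varphi(s)\varphi(t)h\leq\varphi(s)\varphi(t).
\]
Conversely, $\varphi(s)\varphi(t)=\varphi(s)\varphi(t)\varphi(t)^*\leq\varphi(st)\varphi(t)^*$ by \eqref{eq:prem}. The definition of a premorphism is self-dual, so the dual statement follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} J. B\'enabou, {\em Distributors at work}, lecture notes, TU Darmstadt, 2000.

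\bibitem{CG} C. Cornock, V. Gould, Proper two-sided restriction semigroups and partial actions, {\em J. Pure Appl. Algebra} {\bf 216} (2012), 935--949.

\bibitem{CS} A. Costa, B. Steinberg, The Sch\"utzenberger category of a semigroup, {\em Semigroup Forum} {\bf 91} (2015), 543--559.

\bibitem{DKK} M. Dokuchaev, M. Khrypchenko, G. Kudryavtseva, Partial actions and proper extensions of two-sided restriction semigroups, {\em J. Pure Appl. Algebra} {\bf 225} (2021); arXiv:1906.02149.

\bibitem{GG} G. M. S. Gomes, V. Gould, Fundamental Ehresmann semigroups, {\em Semigroup Forum} {\bf 63} (2001), 11--33.

\bibitem{GGW} G. M. S. Gomes, V. Gould, Y. Wang, Left Ehresmann monoids with a proper basis, preprint, 2026; arXiv:2601.22923.

\bibitem{GH} V. Gould, C. Hollings, Partial actions of inverse and weakly left $E$-ample semigroups, {\em J. Aust. Math. Soc.} {\bf 86} (2009), 355--377.

\bibitem{Jones} P. R. Jones, Almost perfect restriction semigroups, {\em J. Algebra} {\bf 445} (2016), 193--220.

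\bibitem{Kam} M. Kambites, Free adequate semigroups, {\em J. Aust. Math. Soc.} {\bf 91} (2011), 365--390; arXiv:0902.0297.

\bibitem{Kh} M. Khrypchenko, Partial actions and an embedding theorem for inverse semigroups, arXiv:1702.00059.

\bibitem{Kud15} G. Kudryavtseva, Partial monoid actions and a class of restriction semigroups, {\em J. Algebra} {\bf 429} (2015), 342--370.

\bibitem{KL} G. Kudryavtseva, V. Laan, Proper Ehresmann semigroups, {\em Proc. Edinb. Math. Soc.} {\bf 66} (2023); arXiv:2203.07129.

\bibitem{L91} M. V. Lawson, Semigroups and ordered categories I: the reduced case, {\em J. Algebra} {\bf 141} (1991), 422--462.

\bibitem{L21} M. V. Lawson, On Ehresmann semigroups, {\em Semigroup Forum} {\bf 103} (2021), 953--965.

\bibitem{RT} J. Rhodes, B. Tilson, The kernel of monoid morphisms, {\em J. Pure Appl. Algebra} {\bf 62} (1989), 227--268.

\bibitem{St} T. Stokes, Ordered Ehresmann semigroups and categories, {\em Comm. Algebra} {\bf 50} (2022); arXiv:2112.08582.

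\bibitem{Til} B. Tilson, Categories as algebra: an essential ingredient in the theory of monoids, {\em J. Pure Appl. Algebra} {\bf 48} (1987), 83--198.

\end{thebibliography}

\end{document}
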